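# Adaptive Subspace Methods for High-Dimensional Convex Optimization: Optimal Number of Rounds and Lower Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many low-dimensional restrictions of a regularized convex program are needed to recover its solution. The subspaces may be chosen adaptively, and the objective is revealed in full on each of them. With polynomially many $m$-dimensional subspaces per round, we determine the optimal number of rounds for every data matrix, whenever this number is below about $m^{1/4}$. The bounds match up to logarithms and a constant factor in $m$. For smooth losses and polynomial spectral decay, the answer is the cube root of the residual condition number, where gradient acceleration gives the square root. For Lipschitz losses, the optimal error after $T$ rounds decays as $T^{-3/2}$. We also settle the case of subspaces of proportional dimension. For a polynomially bounded condition number $\kappa$, minimizing a convex function of $d$ variables takes $\min\{\kappa^{1/3},d^{1/4}\}\,d^{\pm o(1)}$ restrictions to $d/2$ variables in total. The lower bounds hold for all randomized methods, even if full subgradients are returned on every subspace.

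## I. Introduction

Models built on kernels, random features or learned representations lead to convex programs with very many variables. We consider the regularized form
$$x^*:=\operatorname*{argmin}_{x\in\mathbb R^d}\Big\{F(x):=f(Ax)+\tfrac\lambda2\|x\|^2\Big\},\tag{1}$$
with data matrix $A\in\mathbb R^{n\times d}$, convex loss $f$ and $\lambda>0$. A subspace method restricts $x$ to sets $x_0+\operatorname{range}(S)$ with $S\in\mathbb R^{d\times m}$, and builds an estimate of $x^*$ from the resulting small problems. The basic question is how often this must be done when the subspaces are chosen and used in the best possible way. *We give matching upper and lower bounds in terms of the singular values of $A$, and show that the optimal rates are polynomially faster than those of accelerated gradient and cutting-plane methods.*

Lacotte and Pilanci [1], building on the dual recovery map of [2], showed that subspaces adapted to $A$ are much better than oblivious ones. For a $\mu$-smooth loss, their iteration converges linearly once $\lambda\gtrsim\mu R_{m/2}^2(A)$. Here $R_{m/2}(A)$ is a spectral residual, of order $\sigma_m$ under polynomial decay. For an $L$-Lipschitz loss they obtain error $O(LR_{m/2}(A)/\lambda)$ from one sketch, and note that their iteration does not carry over. Their lower bounds concern oblivious embeddings. This leaves three questions. What is possible when $m$ is too small for the condition on $\lambda$? What does iteration gain for non-smooth losses? What can no choice of subspaces achieve?

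Other subspace methods include randomized subspace Newton [3] and randomized subspace acceleration [4], which has the usual square-root dependence on the condition number. Exact minimization over the span of past gradients does not improve the worst-case rates of first-order methods [5].

The closest lower bounds concern queries at single points. They are classical for gradients [6] and recent for exact function values [7], [8]. For polynomially many points per round, Nemirovski [9] introduced a chain of hidden affine functions, and Bubeck et al. [10] shielded it by a wall. These arguments use the fact that a query is nearly orthogonal to each hidden direction. That fails for subspaces, since a subspace of dimension $d/2$ has constant correlation with a random direction. We keep the chain, and build a different wall from a random polytope in the manner of Gluskin [11].

Our upper bounds also use known ideas. Gaussian smoothing followed by accelerated proximal steps comes from [10], and the exponent $2/3$ for optimization through small balls from [12], [13]. Inexact smoothness is handled as in [14]. Klartag and Regev [15] showed that a random subspace samples subsets of the sphere well. We need arbitrary polynomial accuracy and off-center measures, which we obtain with Smolyak's construction [16], [17] and randomized rounding as in [18]. Our second algorithm follows Gaussian variational approximations [19] along an annealing path [20], with an adaptive schedule in the spirit of [21].

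### A. Notations and assumptions

The singular values of $A$ are $\sigma_1\ge\sigma_2\ge\cdots$, padded with zeros. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the Euclidean or operator norm, the Frobenius norm and the nuclear norm. The orthogonal projector onto $U$ is $P_U$, and $g$ is a standard Gaussian vector. We treat the two settings of [1] together.

| Setting | Loss | Goal | $\kappa_j$ | $p$ | $N$ |
|---|---|---|---|---|---|
| Smooth | $\mu$-smooth | $\Vert\hat x-x^*\Vert\le\varepsilon\Vert x^*\Vert$, with $\varepsilon\le\frac1{100}$ | $\mu\sigma_j^2/\lambda$ | $1/2$ | $d(2+\kappa_1)/\varepsilon$ |
| Non-smooth | $L$-Lipschitz | $\Vert\hat x-x^*\Vert\le\varepsilon$ | $(L\sigma_j/\lambda\varepsilon)^2$ | $1$ | $d(2+\kappa_1)$ |

In both settings, first-order methods need about $\kappa_1^p$ steps. *Polynomial* means at most $N^{O(1)}$. *To polynomial accuracy* means with error $N^{-b}$, for a constant $b$ that we may take as large as needed. The constants $c,C>0$ depend only on parameters declared fixed. We use standard Gaussian and spherical concentration bounds [22].

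### B. Subspace methods

A method knows $A$, $\lambda$, $\varepsilon$ and $\mu$ or $L$, and learns about $f$ through queries. A query is an affine subspace $E\subset\mathbb R^d$ of dimension at most $m$, where $m\geq 1$.

- The *value oracle* returns the entire restriction $F|_E$.
- The *first-order oracle* also returns $\partial f(Ax)$ for every $x\in E$.

A method of *width* $Q$ makes up to $Q$ queries per round, chosen from its random seed and all earlier answers. Other computation is free. The iteration of [1] has width one and uses the first-order oracle. Averaging independent sketches is an example of larger width.

Our upper bounds succeed with probability at least $1-1/N$. They use only the value oracle, except in Corollary 2. Our lower bounds allow the first-order oracle.

## II. An overview of our contributions

### A. Main contribution

The complexity is governed by the spectral quantity
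$$\mathcal T_m:=\max_{k\ge m}\ \min\Big\{\kappa_k^{\,p},\ \Big(\frac km\,\kappa_k\Big)^{1/3}\Big\}.\tag{2}$$

**Theorem 1 (Optimal number of rounds).** *Let $T^*$ be the least number of rounds in which a method of width $N^{C_0}$ can reach the goal for every admissible loss, where $C_0$ is a sufficiently large fixed constant. In both settings, for both oracles, and for every $A$ and $m$,*
$$c\,\min\Big\{\mathcal T_{2m},\ \Big(\frac m{\log N}\Big)^{1/4}\Big\}\ \le\ 1+T^*\ \le\ C\,(1+\mathcal T_{m/2})\log^{4/3}N .$$

No relation between $\lambda$ and the spectrum is assumed. Theorem 4 shows that the term of order $m^{1/4}$ cannot be removed, and that its exponent is sharp.

### B. Comparison to existing work

Under polynomial decay $\sigma_j\asymp j^{-(1+\nu)/2}$, we have $\mathcal T_m\asymp\kappa_m^{1/3}$ whenever $\kappa_m\ge1$. The smooth guarantee of [1] covers $\kappa_m\lesssim1$. Beyond that range, the natural approach is to eliminate the top $m$ singular directions and run an optimal first-order method. This takes $\kappa_m^p$ rounds, which is polynomially suboptimal.

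For non-smooth losses with this decay, the optimal error after $T\lesssim m^{1/4}$ rounds is
$$\frac{L\sigma_m}{\lambda}\,T^{-3/2},$$
up to logarithmic factors. The bound of [1] is the case $T=1$. In particular, no dimension-free linear rate is possible.

**Table I.** Number of rounds for $m\le d/2$ and $\kappa_m\ge1$, up to logarithmic factors. In the last row the width is one, $N\le d^{O(1)}$, and factors $d^{o(1)}$ are omitted.

| Spectrum | Classical methods | Optimal | Optimal when at most |
|---|---|---|---|
| Polynomial decay | $\kappa_m^p$ | $\kappa_m^{1/3}$ | $m^{1/4}$ |
| Flat, $\kappa_j=\kappa$ | $\kappa^p$ | $\min\{\kappa^p,(\kappa d/m)^{1/3}\}$ | $d^{1/4}$ |
| Flat, $m=d/2$ | $\min\{\kappa^p,d\}$ | $\min\{\kappa^{1/3},d^{1/4}\}$ | no restriction |

For $m=1$ and a flat spectrum, the non-smooth upper bound recovers the parallel depth $d^{1/3}\varepsilon^{-2/3}$ of [10]. For point queries, the lower bound of [10] extends to about $\sqrt d$ rounds. Theorem 4 shows that no such extension holds for large subspaces.

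### C. Statement of additional contributions

Section III shows that a constant number of random subspaces of proportional dimension determine Gaussian averages of an arbitrary function to any polynomial accuracy. Sections IV and V give the two halves of Theorem 1 in sharper form. Section VI removes the polynomial width when $m$ is proportional to $d$, or to the effective dimension, and proves the bound $d^{1/4+o(1)}$.

## III. Gaussian averages from random subspaces

Samples from one Gaussian can be reweighted to estimate averages under a shifted Gaussian, but only for shifts of about one standard deviation. An $m$-dimensional subspace reaches about $\sqrt m$ standard deviations. For a measure $\nu$, write $\nu(u)=\int u\,d\nu$.

**Lemma 1 (One subspace).** *Let $G\in\mathbb R^{d\times q}$ have i.i.d. standard Gaussian entries. Let $U$ be a subspace of dimension at most $q/16$, let $y\in U$ satisfy $\|y\|\le\sqrt q/2$, and let $\nu$ be the law of $y+P_{U^\perp}g$. On an event $\mathcal E$ of probability at least $1-e^{-q/32}$, one can construct from $(G,U,y)$ a probability measure $\hat\nu$ on $\operatorname{range}(G)$ such that, for all $u\in L^2(\nu)$,*
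$$\mathbb E[\hat\nu(u)\mid\mathcal E]=\nu(u),\qquad \mathbb E[(\hat\nu(u)-\nu(u))^2\mid\mathcal E]\le\theta\,\nu(u^2),\qquad\theta:=\frac{4\|y\|^2}q+\frac2{\sqrt q}.$$

For a symmetric matrix $B$, put $\mathcal I_u(h,B):=\mathbb E\,u(h+Bg)$.

**Proposition 1 (A family of subspaces).** *Fix $b\ge1$. In each case below, there is a random family of $Q$ linear subspaces of dimension at most $m$ with the following property. For every measurable $u$ with $|u(z)|\le N^b(1+\|z\|^2)$ and every $(h,B)\in\mathcal K$, the restrictions of $u$ to the family determine an estimate with $\mathbb E|\hat{\mathcal I}(h,B)-\mathcal I_u(h,B)|\le N^{-b}$.*

*(a) $\mathcal K=\{(h,I):\|h\|\le\sqrt m/4\}$, and $Q$ is polynomial.*

*(b) $\mathcal K=\{(h,B):\|h\|^2+\|B-I\|_F^2\le d^{1-2\gamma}\}$, and $Q=O(1)$. Here $\alpha,c_0>0$ and $\gamma\in(0,\frac12)$ are fixed, $m\ge\alpha d$, $N\le d^{c_0}$, and $d$ is large.*

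The guarantee is pointwise, but it survives adaptive use.

**Corollary 1 (One round solves a local problem).** *Let $\mathcal K'\subset\mathcal K$ be convex and at inverse-polynomial distance from the relative boundary of $\mathcal K$, with $B\succeq N^{-O(1)}I$ on $\mathcal K'$. After one round, and except with probability $N^{-b}$, we can do the following polynomially many times, to polynomial accuracy:*

- *evaluate $\nabla\mathcal I_u$ on $\mathcal K'$;*
- *for convex $u$, minimize $\beta\mathcal I_u+\psi$ over a closed convex subset of $\mathcal K'$, where $\beta\ge0$ is polynomial and $\psi$ is a known convex function with polynomial Lipschitz constant.*

*Proof.* Differentiating the Gaussian density bounds the first two derivatives of $\mathcal I_u$ polynomially near $\mathcal K'$. Finite differences therefore give gradients, and projected gradient descent gives minimizers. The whole procedure requests a polynomial number $M$ of values of $\mathcal I_u$, and tolerates an inverse-polynomial error $\xi$ in each.

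Answer request $i$ by rounding $\hat{\mathcal I}$ to the grid $\xi(\mathbb Z+o_i)$, with independent uniform offsets $o_i\in[0,1]$. Compare this with an ideal run that rounds $\mathcal I_u$ instead. The ideal run is correct, and its $i$-th request is independent of the subspaces and of $o_i$. At that request, the two roundings differ with probability at most $\mathbb E|\hat{\mathcal I}-\mathcal I_u|/\xi$. Apply Proposition 1 with a larger exponent and take a union bound. The two runs then coincide except with probability $N^{-b}$. ∎

## IV. Acceleration in adaptive random subspaces

We split the singular directions of $A$ into three groups. The top $m/2$ directions belong to every subspace and are eliminated exactly. The directions up to an index $k$ are smoothed and handled by Corollary 1. The remaining ones receive gradient steps.

**Theorem 2 (Upper bound).** *For every $k\ge\lfloor m/2\rfloor$, a method of polynomial width reaches the goal in at most*
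$$C\bigg(1+\kappa_{k+1}^{\,p}+\Big(\frac1m\sum_{m/2<j\le k}\kappa_j\Big)^{1/3}\bigg)\log N$$
*rounds.*

For $k=d$ and a smooth loss, the bound is $O\big((1+(\mu R_{m/2}^2(A)/\lambda)^{1/3})\log N\big)$. Thus the residual that must be small in [1] determines the rate when it is large.

## V. Lower bounds for adaptive subspaces

Our hard loss contains a known seminorm that is small along each of many fixed directions. A random sequence of these directions leads to the solution. Any given subspace can approach almost all of them only through points where the seminorm is large, and there it masks the hidden terms.

**Theorem 3 (Lower bound).** *Fix $\alpha\in(0,1)$. Suppose that $k\le d$, $m\le\alpha k$ and*
$$1\le T\le c\,\min\Big\{\kappa_k^{\,p},\ \Big(\frac km\,\kappa_k\Big)^{1/3},\ \Big(\frac k{\log(kQ)}\Big)^{1/4}\Big\}.$$
*For every randomized method with $T$ rounds, width $Q$ and the first-order oracle, there is an admissible loss on which it misses the goal with probability at least $9/10$.*

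*Proof of Theorem 1.* For the lower bound, apply Theorem 3 with $\alpha=1/2$ and the index $k$ that attains $\mathcal T_{2m}$.

For the upper bound, let $k\ge\lfloor m/2\rfloor$ be the first index with $\kappa_{k+1}^p\le\mathcal T_{m/2}$. For $m/2<j\le k$, definition (2) then forces $2j\kappa_j/m\le\mathcal T_{m/2}^3$. The normalized sum in Theorem 2 is therefore at most $\mathcal T_{m/2}^3\log(ed)$. ∎

## VI. Sketch sizes proportional to the dimension

We now count every query. As the conditioning deteriorates, the cube-root rate stops growing at $d^{1/4}$.

**Theorem 4 (Total number of subspaces).** *Fix $\alpha\in(0,1)$ and $\gamma,c_0>0$. Let $d$ be large, $m\ge\alpha d$ and $N\le d^{c_0}$. In both settings, the goal can be reached with at most*
$$C\,d^{\gamma}\min\{(1+\kappa_1)^{1/3},\ d^{1/4}\}$$
*queries in total.*

For a flat spectrum with $\kappa\ge1$ and $m=\lfloor\alpha d\rfloor$, Theorem 3 gives the matching bound $c\min\{\kappa^{1/3},(d/\log d)^{1/4}\}$. So convex optimization does not reduce to polylogarithmically many restrictions of half the dimension. It does reduce to far fewer than the $d$ steps of a cutting-plane method.

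The algorithm tracks the Gaussian law of $X$ that minimizes $\beta\,\mathbb EF(X)+\frac12\mathbb E\|X\|^2$ minus the entropy, as $\beta$ increases. Each round advances this law by a Bregman divergence $s$ of nearly $\sqrt d$, and $\sqrt{d/s}$ such advances double $\beta$. The next lemma supplies the value of $s$.

**Lemma 2 (Growth around the optimal Gaussian).** *Let $u$ be convex, with subgradients at $z$ bounded by $N(1+\|z\|)$, where $N\ge d$ and $d$ is large. Suppose that $(0,I)$ minimizes $\Psi(h,B):=\mathcal I_u(h,B)-\log\det B$ over $B\succ0$. If $d^{1/4}\le r\le\sqrt d$ and $\|h\|^2+\|B-I\|_F^2\ge r^2$, then*
$$\Psi(h,B)-\Psi(0,I)\ \ge\ s:=\frac{c\,r^2}{\sqrt d\,\log N}.$$

For smooth losses, $d$ can be replaced by the number $k$ of indices with $\kappa_j>1$. This number is at most twice the effective dimension $\sum_j\kappa_j/(1+\kappa_j)$.

**Corollary 2.** *Fix $\alpha,\gamma,c_0$ as above. In the smooth setting, let $m$ be large, $m\ge\alpha k$ and $(2+\kappa_1)/\varepsilon\le m^{c_0}$. Then $Cm^{1/4+\gamma}$ first-order queries reach the goal with probability at least $9/10$, whatever the value of $d$.*

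*Proof.* Let $x_1$ collect the top $k$ singular coordinates and $x_2$ the others. The function $\min_{x_1}F(x_1,x_2)$ is $\lambda$-strongly convex and $2\lambda$-smooth, and its inner minimizer is $\kappa_1$-Lipschitz in $x_2$. Hence $O(\log m)$ gradient steps on $x_2$ suffice, provided each inner minimizer is found to relative accuracy $m^{-O(1)}$. This takes one query if $k\le m$. Otherwise use Theorem 4 in dimension $k$, with exponent $\gamma/2$. One more query gives the gradient. ∎

## VII. Conclusion

We have determined the number of rounds that subspace methods need, for smooth and non-smooth losses and every spectrum, up to about $m^{1/4}$ rounds. For proportional sketch sizes we have determined the exponent of the total number of queries, at every polynomial condition number.

These are statements about information. Our methods evaluate each restriction many times, and we do not claim that they are practical. Two questions remain open when $m$ is far below the effective dimension: the optimal number of rounds beyond the range of Theorem 3, and the least width that attains the optimal number of rounds.

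## Appendix A. Analysis of random subspaces

### A. Proof of Lemma 1

Let $k=\dim U$. Let $\Gamma\in\mathbb R^{k\times q}$ represent $P_UG$ in an orthonormal basis of $U$, and put $G'=P_{U^\perp}G$. These two matrices are independent. Let $\mathcal E=\{\sigma_{\min}(\Gamma)\ge\sqrt q/2\}$. The bound $\mathbb P(\sigma_{\min}(\Gamma)<\sqrt q-\sqrt k-t)\le e^{-t^2/2}$, with $t=\sqrt q/4$, gives the stated probability.

On $\mathcal E$, the vector $a_0=\Gamma^\dagger y$ satisfies $\|a_0\|^2\le4\|y\|^2/q\le1$. Put
$$a=a_0+\sqrt{1-\|a_0\|^2}\;\omega,$$
with $\omega$ uniform on the unit sphere of $\ker\Gamma$. Let $\hat\nu$ be the law of $Ga=y+G'a$ given $G$. Since $a$ is a unit vector independent of $G'$, the vector $G'a$ is standard Gaussian on $U^\perp$. This proves unbiasedness.

Let $a'$ be a second copy of $a$, independent given $\Gamma$. Given $a$ and $a'$, the Gaussian vectors $G'a$ and $G'a'$ have correlation $\langle a,a'\rangle$. By the Hermite expansion, the covariance of $u(y+G'a)$ and $u(y+G'a')$ is at most $|\langle a,a'\rangle|\,\nu(u^2)$. Its mean is the variance of $\hat\nu(u)$. Finally,
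$$\mathbb E|\langle a,a'\rangle|\le\|a_0\|^2+(q-k)^{-1/2}\le\theta.\qquad∎$$

### B. Proof of Proposition 1

**Case (a).** Suppose first that $m\le C\log N$. Query lines through $Q$ independent Gaussian points, and average $u(g)e^{\langle h,g\rangle-\|h\|^2/2}$. This is unbiased, with second moment $e^{\|h\|^2}\mathbb Eu(g+2h)^2$, which is polynomial.

Otherwise, let $U$ be a line containing $h$, and write $h+g=y+P_{U^\perp}g$ with $y=h+P_Ug$. Apply Lemma 1 with $q=m$, and average $\hat\nu(u)$ over $y$. Use the value zero when $\|y\|>\sqrt m/2$ or $\mathcal E$ fails. These exceptions have probability at most $3e^{-m/32}$. By Cauchy–Schwarz, the bias is at most $N^{-b}/2$ when $C$ is large. By Jensen's inequality, the second moment is at most $\mathbb Eu(h+g)^2$. In both cases, averaging polynomially many independent copies gives the claim.

**Case (b).** Let $\ell$ be a large constant, $K=\lceil4\ell/\alpha\rceil$ and $q=\lfloor m/2K\rfloor$. We may assume $m\le d$. Split $\mathbb R^d$ into $K$ coordinate blocks $V_j$ of dimension at most $\lceil d/K\rceil$. In each block, draw an independent Gaussian matrix $G_j$ with $q$ columns. For every $J\subset\{1,\dots,K\}$ with $|J|<\ell$, query
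$$E_J=\bigoplus_{j\in J}V_j\ \oplus\ \bigoplus_{j\notin J}\operatorname{range}(G_j).$$
There are at most $2^K$ such subspaces, each of dimension at most $\ell\lceil d/K\rceil+Kq\le m$.

*Reduction to product measures.* Fix $(h,B)\in\mathcal K$. Put $r=d^{1/2-\gamma}$, $\vartheta=d^{-2\gamma/3}$ and $\sigma=1-\vartheta$. Let $U_0$ be spanned by the eigenvectors of $B$ with eigenvalue below $\sigma$. Then $\dim U_0\le r^2/\vartheta^2=\vartheta d$.

The vector $h+Bg$ has the law of $w+\sigma P_{U_0^\perp}g$, where $w$ is an independent Gaussian vector with mean $h$ and covariance $B^2-\sigma^2P_{U_0^\perp}$. This covariance has norm at most $(1+r)^2$, and trace at most
$$(\sqrt d+r)^2-\sigma^2(d-\dim U_0)\le6\vartheta d.$$

Set $U_j=P_{V_j}(U_0+\mathbb Rw)$, $U=\bigoplus_jU_j$ and $y=w+\sigma(P_U-P_{U_0})g$. Then $y\in U$, and $h+Bg$ has the law of $y+\sigma P_{U^\perp}g$. We have $\dim U_j\le\vartheta d+1\le q/16$. Gaussian concentration gives $\|y\|^2\le C\vartheta d$, except with probability $\exp(-d^{\Omega(1)})$.

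Condition on such a pair $(U,y)$, and absorb the factor $\sigma$ into $u$. This rescaling preserves the linear subspaces $E_J$. The target is now $\big(\bigotimes_j\nu_j\big)(u)$, where each $\nu_j$ has the form of Lemma 1 with $\theta\le C\vartheta$. Condition also on the $K$ events $\mathcal E$, which preserves independence between blocks.

*Cancellation of errors.* Put $\delta_j=\nu_j-\hat\nu_j$ and expand:
$$\bigotimes_j\nu_j=\sum_J\Theta_J,\qquad\Theta_J:=\bigotimes_{j\in J}\delta_j\otimes\bigotimes_{j\notin J}\hat\nu_j.$$
The signed measure $\Theta_J$ is supported on $E_J$, so we can compute $\sum_{|J|<\ell}\Theta_J(u)$.

For a function $v$ of block $j$, we have $\mathbb E\,\delta_j(v)^2\le\theta\nu_j(v^2)$ by Lemma 1, and $\mathbb E\,\hat\nu_j(v)^2\le\nu_j(v^2)$ by Jensen's inequality. Apply these bounds one block at a time, conditioning on the other blocks and using Fubini's theorem. This gives
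$$\mathbb E\,\Theta_J(u)^2\le\theta^{|J|}\Big(\bigotimes_j\nu_j\Big)(u^2).$$
The omitted terms therefore contribute at most $2^K\theta^{\ell/2}N^{O(b)}$ in expected absolute value. This is below $N^{-b}/2$ once $\ell$ is a large enough constant.

Average the estimate over $(U,y)$, using zero on the exceptional events. Their contribution is superpolynomially small by Cauchy–Schwarz. ∎

## Appendix B. Analysis of the accelerated method

### A. Normalization

In the smooth setting, one round of $\lceil d/m\rceil$ coordinate subspaces gives $R_0=\|\nabla F(0)\|/\lambda$. In the non-smooth setting, put $R_0=L\sigma_1/\lambda$. If $R_0=0$, then $x^*=0$. Otherwise replace $F$ by $(F(R_0x)-F(0))/(\lambda R_0^2)$.

Now $\lambda=1$, $\|x^*\|\le1$ and $F(x^*)\ge-1/2$. Subgradients at $x$ have norm at most $N(1+\|x\|)$. It suffices to reach an absolute error $\varepsilon'\ge1/N$, given as follows.

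- In the smooth setting, $\varepsilon'=\varepsilon/(1+\kappa_1)$, and $\mu\sigma_j^2=\kappa_j$ in the new units.
- In the non-smooth setting, $\varepsilon'=\kappa_1^{-1/2}$, and $L\sigma_j=\varepsilon'\sqrt{\kappa_j}$ in the new units.

### B. Proof of Theorem 2

Use the right singular vectors as coordinates. Block 0 consists of the indices $j\le m/2$, block 1 of the indices $m/2<j\le k$, and block 2 of the rest. Minimizing $F$ over block 0 gives
$$\tilde F(x)=\tilde f(x)+\tfrac12\|x\|^2,\qquad x=(x_1,x_2),$$
with $\tilde f$ convex. By including block 0 in every query, we can query $\tilde F$ on subspaces of dimension $\lceil m/2\rceil$. A final query recovers block 0.

We proceed in epochs. An epoch starts from a point with $\tilde F-F(x^*)\le R^2$ and reduces this gap to $R^2/4$. We begin with $R=1$ and stop when $R<\varepsilon'/2$, so there are $O(\log N)$ epochs. In the non-smooth setting, $L\sigma_j\le2R\sqrt{\kappa_j}$ throughout.

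**Smoothing.** Put $K=1+\sum_{m/2<j\le k}\kappa_j$ and $\rho=R/(64\sqrt K)$. Let $D$ equal $\rho I$ on block 1 and $\rho'I$ on block 2, with $\rho'$ a small inverse polynomial. Define
$$\Phi(x)=\mathbb E\tilde f(x+Dg)+\tfrac12\|x\|^2.$$
Freezing the minimizer in block 0 bounds the smoothing bias by $\frac\mu2\|AD\|_F^2$ in the smooth setting, and by $L\|AD\|_F$ in the non-smooth setting. Hence
$$0\le\Phi-\tilde F\le R^2/16.$$

The function $\Phi$ is $1$-strongly convex and has polynomial smoothness. Apply Corollary 1, in case (a), to $u(z)=\tilde F(x+Dz)$. It shows that one round gives $\nabla\Phi(x)$ to polynomial accuracy. One round also minimizes $\Phi(\cdot,x_2)$ plus a convex quadratic over the ball of radius $r=\rho\sqrt m/8$ around $x_1$. By strong convexity, the minimizer itself is found to polynomial accuracy. Note that $R^2/r^2\le CK/m$.

Choose
$$\tau^{-1}=C\big(1+\kappa_{k+1}^p+(K/m)^{1/3}\big),\qquad\Lambda=\frac1{4\tau^2},$$
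and define
$$M(y)=\min_{x_1}\Big\{\Phi(x_1,y_2)+\frac\Lambda2\|x_1-y_1\|^2\Big\},\tag{3}$$
with minimizer $\pi(y)$. The function $M$ is $\frac12$-strongly convex and satisfies $M\le\Phi$. It has the same minimizer $x^\circ$ and minimum $M^\circ$ as $\Phi$. Its gradient is
$$\nabla M(y)=\big(\Lambda(y_1-\pi(y)),\ \nabla_2\Phi(\pi(y),y_2)\big).$$

Keeping $x_1=\pi(y)$ in (3) gives
$$M(y+z)\le M(y)+\langle\nabla M(y),z\rangle+\frac\Lambda2\|z\|^2+\frac{\tau R^2}{64}.\tag{4}$$
Indeed, in the smooth setting, $\Phi$ is $(1+\kappa_{k+1})$-smooth in block 2, and $1+\kappa_{k+1}\le\Lambda$. In the non-smooth setting, its Taylor remainder in block 2 is at most
$$\tfrac12\|z_2\|^2+4R\sqrt{\kappa_{k+1}}\,\|z_2\|\le\tfrac\Lambda2\|z_2\|^2+64\tau^2\kappa_{k+1}R^2,$$
and the last term is at most $\tau R^2/64$.

**Cost of one gradient.** We claim that $\nabla M(y)$ can be computed to polynomial accuracy in $O(1+\|y_1-\pi(y)\|^2/r^2)$ rounds.

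Start from $w=y_1$. Repeatedly minimize the objective of (3) over the ball of radius $r$ around $w$, and move $w$ to the computed point. Let $\bar w$ be the exact minimizer over the ball. Either $\bar w=\pi(y)$, or the gradient at $\bar w$ is a positive multiple of $w-\bar w$. In both cases $\langle w-\bar w,\bar w-\pi(y)\rangle\ge0$, and so
$$\|\bar w-\pi(y)\|^2\le\|w-\pi(y)\|^2-\|w-\bar w\|^2.$$

If the computed step has length at most $3r/4$, then $\bar w$ is interior and equals $\pi(y)$, and we stop. Otherwise the squared distance to $\pi(y)$ decreases by at least $r^2/8$, allowing for the computation error. One more round gives $\nabla_2\Phi$. This proves the claim.

**Outer iteration.** Start with $x=z$ at the initial point of the epoch, and repeat
$$y=\frac{x+\tau z}{1+\tau},\qquad v=\nabla M(y),\qquad x^+=y-\frac v\Lambda,\qquad z^+=(1-\tau)z+\tau y-2\tau v.$$
Let $P=M(x)-M^\circ+\frac14\|z-x^\circ\|^2$. Initially $P\le2R^2$. Using $\tau(z-y)=y-x$ and then strong convexity,
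$$\begin{aligned}\tfrac14\|z^+-x^\circ\|^2&\le\tfrac{1-\tau}4\|z-x^\circ\|^2+\tfrac\tau4\|y-x^\circ\|^2+\tau\langle v,x^\circ-y\rangle+(1-\tau)\langle v,x-y\rangle+\tau^2\|v\|^2\\&\le\tfrac{1-\tau}4\|z-x^\circ\|^2+\tau M^\circ+(1-\tau)M(x)-M(y)+\tau^2\|v\|^2.\end{aligned}$$
By (4), $M(x^+)\le M(y)-2\tau^2\|v\|^2+\tau R^2/64$.

While $P\le2R^2$, all points stay in a ball on which $M$ has a polynomial Lipschitz constant. Computing $v$ to polynomial accuracy therefore adds at most $\tau R^2/64$ to $P^+$. Since $\|v\|\ge\Lambda\|y_1-\pi(y)\|$, we obtain
$$P^+\le(1-\tau)P-\frac{\|y_1-\pi(y)\|^2}{16\tau^2}+\frac{\tau R^2}{32}.\tag{5}$$

Thus $P\le2R^2$ persists, and $P\le R^2/16$ after $\lceil5/\tau\rceil$ steps. Summing (5) shows that the squared distances $\|y_1-\pi(y)\|^2$ total at most $48\tau^2R^2$. The epoch therefore uses
$$O\big(\tau^{-1}+\tau^2R^2/r^2\big)=O(\tau^{-1})$$
rounds.

The epoch ends by computing $(\pi(x),x_2)$. This fits the same budget, because $\frac\Lambda2\|x_1-\pi(x)\|^2\le M(x)-M^\circ\le R^2/16$. At that point,
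$$\tilde F\le\Phi\le M(x)\le F(x^*)+R^2/8,$$
which leaves room for the computation error. A union bound over the rounds completes the proof. ∎

## Appendix C. Analysis of the lower bound

### A. Technical preliminaries

**Lemma 3.** *Let $k$ be large, $M\ge k$, and $\delta=C\sqrt{\log M/k}\le1$. There are unit vectors $u_1,\dots,u_M\in\mathbb R^k$ with $|\langle u_i,u_j\rangle|\le\delta$ for $i\ne j$, and with the following property. For every linear subspace $E$, all but fewer than $3k^3$ indices $i$ are good for $E$, meaning that*
$$\|P_Eu_i\|\le\sqrt{\dim E/k}+\delta\qquad\text{and}\qquad\max_{j\ne i}|\langle u_j,P_Eu_i\rangle|\le\delta.$$

*Proof.* Draw the $u_i$ independently and uniformly from the sphere. The pairwise bound holds with high probability. Fix a $\delta/2$-net of the orthogonal projectors in operator norm, consisting of $e^{O(k^2\log k)}$ projectors. Projectors at distance less than one have equal rank.

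Suppose that $3k^3$ indices are bad for some $E$. At a nearby net point, each of these indices $i$ violates one of the two inequalities with $\delta/2$ in place of $\delta$. Let $j(i)\ne i$ be a witness of the violation, chosen arbitrarily if the first inequality fails.

Consider the graph on these indices with edges $\{i,j(i)\}$. Every subgraph has at most as many edges as vertices, so the graph is $3$-colorable. Hence there is a set $J$ of $k^3$ bad indices with $j(J)\cap J=\emptyset$.

Fix the net point, the set $J$ and the map $j$, and condition on the vectors outside $J$. The $k^3$ violations are then independent. By concentration on the sphere, each has probability at most $M^{-10}$. The union bound gives total probability at most $e^{O(k^2\log k)}M^{2k^3}M^{-10k^3}=o(1)$. ∎

### B. Proof of Theorem 3

Let $U_k\Sigma_kV_k^\top$ be the rank-$k$ truncated SVD of $A$. We use losses $f(w)=\psi(\Sigma_k^{-1}U_k^\top w)$, so that $f(Ax)=\psi(V_k^\top x)$. Such a loss is admissible if $\psi$ is convex and $\mu\sigma_k^2$-smooth, respectively $L\sigma_k$-Lipschitz. We may therefore work in $\mathbb R^k$, and enlarge each query to a linear subspace of dimension at most $m+1$.

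Put $\ell=2T$, $\eta=1/(16\ell)$ and $M=40\ell^2Qk^3$, and fix the vectors of Lemma 3. By taking $c$ small, we make $k$ large and $\ell^2\delta$ as small as we wish. For a small constant $c_1\le1/100$, set
$$a=c_1\min\{\ell^{-1}\sqrt{k/m},\ \ell^{-1/2}\}\ \ \text{(smooth)},\qquad a=c_1\min\{\ell^{-1}\sqrt{k/m},\ 1\}\ \ \text{(non-smooth)}.$$

**The wall.** Define
$$\mathcal G=\Big\{w:\ \|w\|\le1,\ \ |\langle w,u_i\rangle|\le\frac a{2\ell}\ \text{ for all }i\Big\},\qquad W(x)=\max_{w\in\mathcal G}\langle w,x\rangle.$$
Then $W$ is a $1$-Lipschitz seminorm with $W(u_i)\le a/(2\ell)$. We claim that if $\dim E\le m+1$ and $i$ is good for $E$, then
$$a\,|\langle u_i,x\rangle|\le\frac\eta{10}\,W(x)\qquad\text{for all }x\in E.\tag{6}$$

Let $t=\|P_Eu_i\|^2$, which is bounded away from $1$ because $m\le\alpha k$. Let $w=(P_Eu_i-tu_i)/(1-t)$. Direct calculation gives
$$P_Ew=P_Eu_i,\qquad\langle w,u_i\rangle=0,\qquad\|w\|^2=\frac t{1-t}.$$
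Hence $\|w\|\le C(\sqrt{m/k}+\delta)$, and $|\langle w,u_j\rangle|\le C\delta$ for all $j$. Since $c_1$ and $\ell^2\delta$ are small, $\pm160\,\ell a\,w\in\mathcal G$. On $E$ we have $\langle w,x\rangle=\langle u_i,x\rangle$, and (6) follows.

**The hard loss.** Draw $v_1,\dots,v_\ell$ independently and uniformly from the $u_i$, and put
$$\phi_s(x)=\max\Big\{W(x)-1,\ \max_{t\le s}\big(a\langle v_t,x\rangle-t\eta\big)\Big\}.$$
In the non-smooth setting, let $\bar\phi_s=\phi_s$. In the smooth setting, let $\bar\phi_s(x)=\min_y\{\phi_s(y)+\frac12\|x-y\|^2\}$, which is $1$-smooth. Call the minimizer $y$ the proximal point of $x$, and take $y=x$ in the non-smooth setting.

Up to scaling, the objective is $\bar\phi_\ell+\frac{\lambda_0}2\|\cdot\|^2$, with $\lambda_0=a^2/(8\ell)$.

**Each round reveals one direction.** Suppose that $v_s,\dots,v_\ell$ are good for $E$. We show that $\bar\phi_\ell$ and $\bar\phi_s$ have the same values and subdifferentials on $E$.

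Let $x\in E$, and let $y$ be its proximal point for $\phi_s$. In the smooth setting, $x-y\in\partial\phi_s(y)$ lies in the convex hull of $\mathcal G$ and $av_1,\dots,av_s$. Thus $\|x-y\|\le1$ and $|\langle v_t,x-y\rangle|\le a$. Also $a^2\le\eta/10$ in that setting. Together with (6), this gives in both settings
$$a|\langle v_t,y\rangle|\le\frac\eta{10}\big(W(y)+2\big)\qquad\text{for all }t\ge s.$$

If $W(y)\le2$, the right-hand side is at most $0.4\eta$. Every affine piece with $t>s$ then lies strictly below piece $s$. If $W(y)>2$, every such piece lies strictly below $W(y)-1$. So $\phi_\ell=\phi_s$ near $y$. By convexity, $y$ is also the proximal point for $\phi_\ell$, which proves the assertion.

Fix the random seed of the method, and consider the run in which round $s$ is answered with $\bar\phi_s$. Its queries in round $s$ depend only on $v_1,\dots,v_{s-1}$. Its output $\hat x$ depends only on $v_1,\dots,v_T$. By Lemma 3, the following hold except with probability $4\ell^2Qk^3/M=1/10$:

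- the $v_t$ are distinct;
- for each $s$, the vectors $v_s,\dots,v_\ell$ are good for every query of round $s$;
- the vectors $v_{T+1},\dots,v_\ell$ are good for the span of $\hat x$.

On this event, induction shows that this run is the true run.

**The output is far from the solution.** At $x^\circ=-a^{-1}\sum_tv_t$, near-orthogonality gives $a\langle v_t,x^\circ\rangle\le-1/2$ and $\|x^\circ\|^2\le2\ell/a^2$. Also $W(x^\circ)\le1/2$. The optimal value is therefore at most $-1/2+1/8=-3/8$. Since $\bar\phi_\ell\ge-1$, it follows that $\|x^*\|\le4\sqrt\ell/a$.

The proximal point $y^*$ of $x^*$ satisfies $\phi_\ell(y^*)\le-3/8$ and $\|x^*-y^*\|\le1$. Hence, for all $t$,
$$a\langle v_t,x^*\rangle\le-\tfrac38+\tfrac1{16}+a\le-0.3.$$

If $\|\hat x\|\le8\sqrt\ell/a$, goodness gives $a|\langle v_t,\hat x\rangle|\le16\delta\sqrt\ell\le0.1$ for $t>T$. The vector $\sum_{t>T}v_t$ has norm at most $\sqrt\ell$, and its inner product with $a(\hat x-x^*)$ is at least $0.1\ell$. Therefore
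$$\|\hat x-x^*\|\ \ge\ \frac{\sqrt\ell}{10a}\ \ge\ \frac{\|x^*\|}{40}.\tag{7}$$
If $\|\hat x\|>8\sqrt\ell/a$, then (7) follows from the triangle inequality.

**Scaling.** In both settings, the hypothesis on $T$ gives $\kappa_k>6400\,\ell/a^2$ when $c$ is small.

In the smooth setting, take $\psi=(\lambda/\lambda_0)\bar\phi_\ell$. Its smoothness is $8\ell\lambda/a^2\le\mu\sigma_k^2$, and (7) shows that the goal is missed.

In the non-smooth setting, take $\psi(x)=L\sigma_k\zeta\,\phi_\ell(x/\zeta)$ with $\zeta=L\sigma_k\lambda_0/\lambda$. By (7), the error is at least
$$\frac{\zeta\sqrt\ell}{10a}=\frac{\varepsilon a\sqrt{\kappa_k}}{80\sqrt\ell}>\varepsilon.$$

Averaging over the seed yields one choice of $v_1,\dots,v_\ell$ on which the method fails with probability at least $9/10$. ∎

## Appendix D. Analysis of the path-following method

### A. Proof of Lemma 2

Let $H(h,B)=\nabla_h^2\mathcal I_u(h,B)$. Gaussian integration by parts gives $\mathbb E[\nabla u(h+Bg)g^\top]=H(h,B)B$. Optimality of $(0,I)$ therefore means
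$$\mathbb E\nabla u(g)=0,\qquad H(0,I)=I.\tag{8}$$

**Stability of the Hessian.** We first show that if $\omega:=\|h\|+\|B-I\|_F\le c/\log N$, then
$$\|H(h,B)-I\|\le C\omega\log N+N^{-4}.\tag{9}$$

Replace $u$ by $\tilde u(z)=\mathbb Eu(z+N^{-10}g)$. By the formula
$$H(h,B)=B^{-1}\mathbb E[u(h+Bg)(gg^\top-I)]B^{-1},$$
this changes $H$ by $O(N^{-8})$. Moreover $0\preceq\nabla^2\tilde u(z)\preceq CN^{11}(1+\|z\|)I$.

The log-density ratio between $\mathcal N(h,B^2)$ and $\mathcal N(0,I)$ is a quadratic polynomial, with $L^2$ norm $O(\omega)$ under either measure. By the Hanson–Wright inequality, it is at most $C\omega\log N$ in absolute value, outside a set of probability $N^{-40}$ under both measures.

On the good set, the two densities agree up to a factor $1\pm C\omega\log N$. Since $\nabla^2\tilde u\succeq0$, its two integrals over that set agree up to the same factor in the semidefinite order. The bad set contributes $O(N^{-8})$ by Cauchy–Schwarz. This proves (9).

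**Growth.** Write $\Delta=B-I$. By convexity we may assume $\|h\|^2+\|\Delta\|_F^2=r^2$. Decompose
$$\Psi(h,B)-\Psi(0,I)=D(h,\Delta)+\big(\operatorname{tr}\Delta-\log\det(I+\Delta)\big),$$
where $D(h,\Delta)=\mathcal I_u(h,I+\Delta)-\mathcal I_u(0,I)-\operatorname{tr}\Delta$. By (8), $D$ is convex and nonnegative, with $D(0,0)=0$.

Suppose that the left-hand side is below $s$. Split $\Delta=\Delta_1+\Delta_2$, where $\Delta_1$ carries the eigenvalues of absolute value at most one. Since $x-\log(1+x)\ge\frac14\min\{x^2,|x|\}$, we have
$$\|\Delta_1\|_F^2\le4s,\qquad\|\Delta_2\|_*\le4s.$$
As $s\le cr$, this implies $\|h\|\ge r/2$. It also gives $\|\Delta_i\|_*\|\Delta_i\|_F\le16\sqrt d\,s$ for $i=1,2$.

Let $t=c_1/(r\log N)$, with $c_1$ a small constant. By (9), $H\succeq I/2$ along the segment from $(0,I)$ to $(th/2,I)$. Hence
$$D(th/2,0)\ge t^2\|h\|^2/16\ge t^2r^2/64.$$

For $\Delta'=-2t\Delta_i$, integration by parts and (9) give
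$$D(0,\Delta')=\int_0^1\operatorname{tr}\Big(\Delta'\big[H(0,I+x\Delta')(I+x\Delta')-I\big]\Big)dx\le C\|\Delta'\|_*\big(\|\Delta'\|_F\log N+N^{-4}\big).$$
This is at most $Ct^2\sqrt d\,s\log N+O(N^{-3})$. It is below $t^2r^2/64$ when the constant in $s$ is small. By convexity, the same bound holds for $D(0,-t\Delta)$.

Using convexity twice more,
$$D(h,\Delta)\ge\frac{D(th,t\Delta)}t\ge\frac{2D(th/2,0)-D(0,-t\Delta)}t\ge\frac{c_1r}{64\log N}\ge s.$$
This is a contradiction. ∎

### B. Proof of Theorem 4

Assume $\gamma<1/4$, and normalize $F$ as in Appendix B. Every round below uses Proposition 1(b), and so makes $O(1)$ queries.

**The cube-root bound.** Repeat the proof of Theorem 2 with all coordinates in block 1, so that $K\le1+d\kappa_1$. Proposition 1(b) permits the radius $r=\rho\,d^{1/2-\gamma}/2$, and we take $\tau^{-1}=C(1+(R/r)^{2/3})$. The number of rounds is
$$O\big((1+\kappa_1)^{1/3}d^{2\gamma/3}\log N\big)=O\big((1+\kappa_1)^{1/3}d^{\gamma}\big).$$

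**The path.** For a Gaussian vector $X=x+Zg$ with law $q$, and for $\beta\ge0$, define
$$\Psi_\beta(q)=\mathbb E\big[\beta F(X)+\tfrac12\|X\|^2\big]-\log|\det Z|.$$
Fix a center $(x_c,Z_c)$ with $Z_c\succ0$. Every nondegenerate Gaussian has unique coordinates $(h,B)$, with $B\succ0$, in which $X=x_c+Z_c(h+Bg)$. In these coordinates, $\Psi_\beta$ is $\sigma_{\min}(Z_c)^2$-strongly convex.

Let $q_\beta=\mathcal N(x_\beta,Z_\beta^2)$ be the minimizer, so that $q_0=\mathcal N(0,I)$. Put $e(\beta)=\mathbb E_{q_\beta}F-F(x^*)$.

Let $u$ be the function $\beta F+\frac12\|\cdot\|^2$ in the coordinates centered at $q_\beta$. It satisfies (8). For any $z$, convexity gives
$$\mathbb Eu(g)-u(z)\le\mathbb E\langle\nabla u(g),g-z\rangle=d.$$
Taking for $z$ the coordinates of $x^*$ yields
$$\beta\,e(\beta)+\tfrac12\mathbb E_{q_\beta}\|X\|^2\le d+1.\tag{10}$$

Strong convexity and (8) give $Z_\beta\preceq I$. For a unit vector $w$, (8) also gives
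$$1=\mathbb E\big[\langle\beta\nabla F(X)+X,\,Z_\beta w\rangle\langle g,w\rangle\big].$$
By Cauchy–Schwarz and (10), $\|Z_\beta^{-1}\|$ is polynomial whenever $\beta$ is. So all changes of coordinates below have polynomial Lipschitz constants, and Lemma 2 applies with $N$ replaced by a fixed power of $N$.

For $\beta<\beta'$, the inequality $\Psi_{\beta'}(q_{\beta'})\le\Psi_{\beta'}(q_\beta)$ gives
$$0\le\Psi_\beta(q_{\beta'})-\Psi_\beta(q_\beta)\le(\beta'-\beta)\big(e(\beta)-e(\beta')\big).\tag{11}$$
In particular, $e$ is non-increasing.

**The algorithm.** Put $\beta_0=0$, and choose an inverse-polynomial $\beta_1$ with $\beta_1e(0)\le1$. Set $\beta_{i+1}=(1+\frac1{d+1})\beta_i$ for $i\ge1$, and stop at the first value above $8(d+1)N^2$. At that value, (10), Jensen's inequality and strong convexity give $\|x_\beta-x^*\|\le1/(2N)$. By (10), consecutive grid points satisfy
$$(\beta_{i+1}-\beta_i)\,e(\beta_i)\le1.\tag{12}$$

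Let $r=\frac14d^{(1-\gamma)/2}$, and let $s$ be given by Lemma 2. Then $s>1$ for large $d$.

A round starts from a grid value $\beta$, with a center that approximates $(x_\beta,Z_\beta)$ to polynomial accuracy. It draws the subspaces of Proposition 1(b), with exponent $\gamma/2$, for the function $z\mapsto F(x_c+Z_cz)$. For the successive grid values $\beta'>\beta$, it uses Corollary 1 to minimize $\Psi_{\beta'}$ over
$$\{(h,B):\ \|h\|^2+\|B-I\|_F^2\le9r^2,\ \ B\succeq N^{-C}I\}.$$
Here $C$ is large enough that every point of the path satisfies the second constraint.

The value $\beta'$ is *accepted* if the computed minimizer lies within distance $2r$ of $(0,I)$. The first constraint is then inactive, so $q_{\beta'}$ has been found to polynomial accuracy. At the first rejection, the next round starts from the last accepted value. Errors do not accumulate, because each $q_{\beta'}$ is computed anew as a minimizer.

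**The number of rounds.** If $\beta'$ is rejected, then $q_{\beta'}$ is at distance at least $3r/2$ from the center. In the coordinates centered exactly at $q_\beta$, its distance is at least $r$. Lemma 2 and (11) give
$$(\beta'-\beta)\big(e(\beta)-e(\beta')\big)\ge s.$$
By (12), every round therefore accepts at least one value.

Let $\beta^{(1)}<\beta^{(2)}<\cdots$ be the starting values of the rounds. The value rejected in round $j$ is at most $\beta^{(j+2)}$, so
$$\big(\beta^{(j+2)}-\beta^{(j)}\big)\big(e(\beta^{(j)})-e(\beta^{(j+2)})\big)\ge s.$$
Suppose that $J$ starting values lie in an interval $[\beta,2\beta]$. Take square roots and sum over every second index. Cauchy–Schwarz and (10) give
$$\Big\lfloor\frac{J-1}2\Big\rfloor\sqrt s\ \le\ \sqrt{\beta\,e(\beta)}\ \le\ \sqrt{d+1}.$$

There are $O(\log N)$ such intervals. The total number of rounds is thus
$$O\big(\sqrt{d/s}\,\log N\big)=O\big(d^{1/4+\gamma/2}\log^{3/2}d\big)=O(d^{1/4+\gamma}).$$
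A union bound over the rounds completes the proof. ∎
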